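# Size lower bounds for bounded-depth Frege with linear inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stabbing Planes reasons with integer linear inequalities along a tree. We study the stronger systems in which proofs are dags and lines are constant-depth formulas over such inequalities. We give explicit CNFs of size $s$ that need refutations of size $s^{\omega(1)}$ whenever each line contains at most $s^{\gamma}$ inequalities with more than $s^{\gamma}$ variables. Here $\gamma>0$ is an absolute constant. Coefficients, reuse of lines and the number of shorter inequalities are unrestricted.

The bound applies to a single system that contains both bounded-depth Frege and semantic Cutting Planes. It also covers dag-like Stabbing Planes with the same limit on the inequalities remembered at a node. The proof combines a *pruning method* for dags of rectangles, a geometric *box method* for hyperplane arrangements, and a *masking method* for switching lemmas.

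## 1. Introduction

A Stabbing Planes ($\mathsf{SP}$) refutation [BFI+18] branches on integer linear inequalities until every branch is an infeasible linear program. Two natural strengthenings go back to Krajíček [Kra98]. If branches may forget inequalities and merge, one obtains $\mathsf{Res}(\mathsf{CP})$, whose lines are disjunctions of inequalities. If lines may be constant-depth formulas over inequalities, one obtains bounded-depth Frege over Cutting Planes ($\mathsf{CP}$). We write $\mathsf F(\mathsf{CP})$ for Frege over $\mathsf{CP}$.

### 1.1. Previous works and motivations

Dantchev, Galesi, Ghani and Martin [DGGM24] asked for direct geometric lower bounds for $\mathsf{SP}$ that ignore the size of coefficients. Using Sperner's theorem and essential covers, they proved polynomial length bounds for combinatorial principles, including Tseitin contradictions over the complete graph. Exponential bounds for $\mathsf{SP}$ are now known by interpolation, with bounded coefficients [FGI+21] and in general [GP24].

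Much less is known for dags with several inequalities in a line.

1. Krajíček [Kra98] bounds $\mathsf{Res}(\mathsf{CP})$ when both the coefficients and the number of inequalities per line are small. Kojevnikov [Koj07] removes the condition on coefficients for tree-like proofs.
2. Dag-like lifting [GGKS20] handles one inequality with arbitrary coefficients per line. Lower bounds for protocols with several inequalities are posed as a problem there and in [Fol22].
3. Unrestricted $\mathsf{Res}(\mathsf{CP})$ is open for CNFs, even with unary coefficients [HS26]. The recent bounds for resolution over parities [Bra26, Pan26] use algebra in a fixed characteristic.

Bounded-depth Frege has exponential lower bounds by switching lemmas [PBI93, KPW95], and $\mathsf{CP}$ has them by interpolation [Pud97]. Neither method covers a system containing both. A restriction does not turn a long inequality into a shallow decision tree, and already $\mathsf{Res}(2)$ lacks monotone interpolation (see [HS26]).

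### 1.2. Contributions and techniques

Our formulas $\Phi_N$ are Tseitin contradictions over a cubic version of $K_N$, with pointers. An inequality is *long* if it has more than $N$ nonzero coefficients, and *short* otherwise.

**Theorem 1.1.** *The CNF $\Phi_N$ has size at most $N^{123}$. For all constants $c,d$ and all large $N$, it has no depth-$d$ $\mathsf F(\mathsf{CP})$ refutation of size at most $N^c$ in which every line contains at most $N$ distinct long inequalities.*

The long inequalities may change from line to line, and their coefficients are not charged.

**Corollary 1.2.** *$\mathsf{Res}(\mathsf{CP})$ refutations of $\Phi_N$ with at most $N/3$ long inequalities per line have size $N^{\omega(1)}$, whatever the coefficients.*

To our knowledge, Theorem 1.1 is the first superpolynomial lower bound for a system containing both bounded-depth Frege and $\mathsf{CP}$. It parallels lower bounds for $\mathsf{AC}^0$ circuits with few threshold gates [GS10]. We fall short of unrestricted $\mathsf{Res}(\mathsf{CP})$: the limit on long inequalities is used in the proof, and the bound is only superpolynomial.

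The *pruning method* (Section 3) deals with large coefficients. Two inequalities can define a slab that splits into exponentially many rectangles, but each row and column meets few of them. We show that this bound on the *load* suffices. Either we move into a rectangle that overlaps few earlier ones, or we keep its rows and delete the columns of the many rectangles that it overlaps.

The *box method* (Section 4) shows that after a restriction, $N$ inequalities are locally controlled by constantly many. It rests on a multidimensional form of the antichain bound.

The *masking method* (Section 5) removes the constant-depth structure. It randomizes the pointer gadgets so that the surviving variables look like all the others.

## 2. Preliminaries

Logarithms are binary, and $N$ is sufficiently large.

### 2.1. Proof systems

Fix a Frege system over $\{0,1,\neg,\vee\}$ with finitely many sound rules. In $\mathsf F(\mathsf{CP})$ the atoms are Boolean variables and integer linear inequalities in them. We add as an axiom every disjunction of at most three atoms or negated atoms that holds under all Boolean assignments. Input clauses may be used as disjunctions or as inequalities. A refutation ends in $0$, and its *size* is its number of distinct subformulas.

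The *disjuncts* of a disjunction are its maximal subformulas that are not disjunctions. Atoms and constants have depth $0$, negation preserves depth, and a disjunction has depth one more than its deepest disjunct.

A $\mathsf{Res}(\mathsf{CP})$ inference has a polynomial-size constant-depth simulation that mentions only the inequalities in its premises and conclusion. Thus Corollary 1.2 follows from Theorem 1.1.

### 2.2. Tseitin contradictions with pointers

The graph $G_N$ has vertices $(u,v)$ for distinct $u,v\in[N]$. For each $u$, the vertices $(u,v)$ in increasing order of $v$ form a path, called *track* $u$. A *cross edge* joins $(u,v)$ to $(v,u)$. All degrees are $2$ or $3$. Given charges $\chi(v)\in\{0,1\}$ of odd sum, the *constraint* at $v$ is $\bigoplus_{e\ni v}z_e=\chi(v)$.

Let $M=2^{\lceil20\log N\rceil}$. Each edge $e$ has the following variables, with numbers written in binary:

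- a *selector* in $[M]$;
- $M$ *slots*, each holding an address in $[M]$ and a bit;
- a *table* $y_e\in\{0,1\}^M$.

If the selected slot holds $x_e=(a,s)$, put $z_e=y_e[a]\oplus s$. For every vertex, $\Phi_N$ has a clause forbidding each choice of selectors, selected slots and addressed bits that violates its constraint. There are $O(N^2M^6)$ clauses, of width $O(\log N)$.

### 2.3. Consistency

An edge *touches* the tracks of its endpoints. If $|J|\le N/10$, the tracks untouched by $J$ lie in one component of $G_N-J$. This *giant* component has at least $4/5$ of the vertices.

An assignment to $J$ is *consistent* if every other component $U$ satisfies
$$\bigoplus_{e\in\delta(U)}z_e=\bigoplus_{v\in U}\chi(v),$$
where $\delta(U)$ is the set of edges leaving $U$. A Tseitin system on a connected graph is solvable exactly when its total charge is even. This gives the following.

**Fact 2.1.** *Let $o$ lie in the giant component of $G_N-J$. A uniformly random assignment violating exactly the constraint at $o$ restricts to a uniformly random consistent assignment on $J$. In particular, restrictions of consistent assignments are consistent.*

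## 3. The pruning method

In this section the graph is $G_m$, with any odd charge and $m$ large. Its edge set $E$ has $n=\Theta(m^2)$ edges, and $q=2^b$ satisfies $n^{3000}\le q<2n^{3000}$. A *row* is $x\in[q]^E$, a *column* is $y\in(\{0,1\}^q)^E$, and $z_e=y_e[x_e]$. Let $\mu$ be the uniform measure on columns. Edge sets named $I$ or $J$ have size at most $m/10$.

### 3.1. Positions

Let $C_J(x)$ be the set of columns for which $z$ is consistent on $J$. Its measure is $2^{-r(J)}$, where $r(J)$ counts the non-giant components of $G_m-J$. Put
$$w_J(x,Y)=2^{r(J)}\mu(Y\cap C_J(x)).$$

A nonempty row set $X$ is *$\gamma$-spread off $I$* if $x_I$ is constant on $X$ and $\Pr_{x\in X}[x_T=\alpha]\le q^{-\gamma|T|}$ for all $T\subseteq E\setminus I$ and all $\alpha$.

Any nonempty $X$ with $x_I$ constant can be *restored at rate $\gamma$*, as in [GLM+16]. Take a maximal $T\subseteq E\setminus I$ for which some $\alpha$ has probability at least $q^{-\gamma|T|}$. Keep the rows with $x_T=\alpha$ and add $T$ to $I$. The result is $\gamma$-spread, and $|X|q^{\gamma|I|}$ has not decreased.

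**Definition 3.1.** A *position* is a triple $P=(X,Y,I)$ in which $X$ is $1/2$-spread off $I$ and $\emptyset\ne Y\subseteq C_I(x)$ for $x\in X$. Its *weight* is $w(P)=2^{r(I)}\mu(Y)$. It is a *frame* if $X$ is $3/4$-spread. A *subposition* shrinks $X,Y$ and enlarges $I$.

The next lemma is a variant of the uniform marginals lemma of [GPW20].

**Lemma 3.2.** *Let $P=(X,Y,I)$ be a position with $w(P)\ge2^{-n}$.*

*(a) All but a $q^{-1/4}$ fraction of $x\in X$ are* regular*: $w_J(x,Y)=(1\pm2/n^2)\,w(P)$ for all $J\supseteq I$.*

*(b) Let $Y'\subseteq Y$ have $\mu(Y')\le2^{-j}\mu(Y)$, where $j\ge4\log n$. All but a $2^{-160j}$ fraction of $x\in X$ satisfy $w_J(x,Y')\le2^{-j/2}w(P)+2^{-3n}$ for all $J\supseteq I$.*

*Proof.* Consider any $Y'\subseteq Y$ with $\mu(Y')\ge2^{-n^2}$. This includes $Y$ itself, and (b) is trivial for smaller sets. We have
$$2^{r(J)}\mathbf 1_{C_J(x)}=\sum_U(-1)^{\chi(U)+z(\delta(U))},$$
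where $U$ ranges over unions of non-giant components of $G_m-J$.

Group the terms by $T=\delta(U)\setminus I$. Suppose that $U_1,U_2$ give the same $T$, possibly for different sets $J$. Then $U_1\triangle U_2$ has its boundary in $I$ and at most $2/5$ of the vertices, so it is a union of non-giant components of $G_m-I$. Hence the two terms agree on $C_I(x)$, and each group has $2^{r(I)}$ terms. Let $\beta_T(x)$ be the absolute value of the average of such a term over $Y'$. Then
$$\left|\frac{w_J(x,Y')}{2^{r(I)}\mu(Y')}-1\right|\le\sum_{T\ne\emptyset}\beta_T(x).$$

Fix $T$ of size $i$. Since $x_I$ is constant, there is a fixed function $g$ with $|g|=\mathbf 1_{Y'}/\mu(Y')$ such that $\beta_T(x)=|\widehat g(S)|$. Here $S$ is the set of $i$ table entries addressed by $x_T$. Hypercontractivity [OD14, Chapter 9] gives
$$\sum_{|S|=i}\widehat g(S)^2\le n^{2i}\|g\|_{1+1/n^2}^2\le4n^{2i}.$$
As $X$ is spread, $\Pr_x[\beta_T(x)>n^{-3i}]\le4n^{8i}q^{-i/2}$. So, outside a $q^{-k/4}$ fraction of the rows, the sets with $|T|\ge k$ contribute at most $2/n^2$ in total.

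Taking $k=1$ proves (a). For (b) take $k=\lfloor j/(2\log n)\rfloor\ge2$. The smaller sets contribute at most $n^k/2\le2^{j/2}/2$, and $q^{-k/4}\le2^{-160j}$. ∎

A subposition $P$ of a frame $F$ is *$\Delta$-large* if
$$|X_P|q^{|I_P|/2}\ge2^{-\Delta}|X_F|q^{|I_F|/2}\qquad\text{and}\qquad w(P)\ge2^{-\Delta}w(F).$$
Since $X_F$ is $3/4$-spread, the first condition alone implies
$$|X_P|\ge2^{-3\Delta}|X_F|,\qquad |I_P\setminus I_F|\le4\Delta/b.\tag{1}$$

We use a *halving game* on positions. In each round Prover offers $X'\subseteq X$ and $Y'\subseteq Y$, each of at least half the size. Adversary answers with a subposition inside $X'\times Y'$.

**Lemma 3.3.** *Start from a frame $F$ with $|I_F|\le m/40$ and $w(F)\ge2^{-2n/3}$. Adversary can keep the position $2i$-large after $i$ rounds, for all $i\le n^{1/10}$.*

*Proof.* Keep the rows of $X'$ that are regular for $(X,Y',I)$; there are at least $|X|/4$ of them. Restore at rate $1/2$, obtaining $I'$, which is small by (1). Intersect $Y'$ with $C_{I'}$. By regularity, the weight drops by a factor of at most $4$. ∎

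### 3.2. Main theorem of the method

A *$(\Lambda,\sigma)$-system* is a finite family of rectangles $B=X_B\times Y_B$, each with an integer *time*, such that:

1. every row and every column belongs to at most $\Lambda$ members;
2. some member contains all rows and at least half of the columns;
3. from any position inside a member, Prover can ensure that every play of $\sigma$ rounds ends inside a member of strictly earlier time.

**Theorem 3.4.** *If a $(\Lambda,\sigma)$-system has $\sigma\le n^{1/10}$, then $\log\Lambda=\Omega(\log^2n)$.*

We may assume $\log\Lambda\le\log^2n$. Let $P$ be a position, $B$ a member, and $x\in X_P\cap X_B$. The pair $(x,B)$ is

- *dead* in $P$ if $Y_B\cap Y_P\cap C_J(x)=\emptyset$ for some $J$ with $|J|\le m/30$;
- *$\theta$-light* in $P$ if $w_J(x,Y_B\cap Y_P)\le\theta$ for all $J\supseteq I_P$.

Both properties pass to subpositions. Let $F$ be a frame inside a member $K$. A pair is *active* at threshold $\theta$ if $B$ is earlier than $K$ and the pair is neither dead nor $\theta$-light in $F$. The *load* is the maximum number of active pairs containing one row of $F$.

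To track the rows spent, put
$$\Psi(F)=\log(q^n/|X_F|)-\tfrac34b|I_F|.$$
Then $|I_F|\le4\Psi(F)/b$, and restoring at rate $3/4$ does not increase $\Psi$. Let $D=\lfloor n^{1/5}\rfloor$.

**Lemma 3.5.** *Let $n^{1/9}\le W\le n^{1/5}$. Let $F$ be a frame inside a member, with $\Psi(F)\le n^{9/20}$, $w(F)\ge2^{-n/2}$, and load at most $L$ at threshold $2^{-W}w(F)$. Then there is a frame $F'$ inside a member, with load at most $L/D$ at threshold $2^{-W/480}w(F')$. Moreover $\Psi(F')\le\Psi(F)+2DW$ and $w(F')\ge2^{-W}w(F)$.*

*Proof.* Put $\Delta=W/2$, $\lambda=\Delta/10$ and $\kappa=\lambda/4$. All three are much larger than $\log\Lambda$ and $b$. Fix $\theta=2^{-W}w(F)$, and let $K$ be the given member.

We make at most $D$ passes. Each pass either finishes or replaces $F$ by a subframe, keeping $K$ and $\theta$. By (1) and the bound on $\Psi$, all fixed edge sets below have size at most $m/40$.

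*Sweep.* The deletions here follow [GGKS20]. Start with the set $X$ of regular rows of $F$ and with $Y=Y_F$. Examine the members earlier than $K$ in order of time, and then $K$. Stop at the first member $B$ such that $B\cap(X\times Y)$ contains a $\Delta$-large subposition of $F$.

If we do not stop at $B$, we process it as follows. While at least $2^{-\lambda}|X_F|$ rows of $X_B\cap X$ are unprocessed, restore that set at rate $1/2$, starting from $I_F$. This gives a *piece* with fixed set $I'$. By (1), the piece has at least $2^{-3\lambda}|X_F|$ rows. Its columns $Y_B\cap Y\cap C_{I'}$ have weight below $2^{-\Delta}w(F)$, since we did not stop. So their measure is below $2^{-\Delta}\mu(Y_F)$. Delete them from $Y$, and mark the rows of the piece as processed.

At the end, fewer than $2^{-\lambda}|X_F|$ rows of $B$ are unprocessed. Delete these from $X$ if $\mu(Y_B\cap Y_F)\ge2^{-\lambda/2}\mu(Y_F)$.

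By condition 1 for rows, there are at most $\Lambda2^{3\lambda}$ pieces in all. By condition 1 for columns, at most $\Lambda2^{\lambda/2}$ members cause row deletions. So we delete at most a $\Lambda2^{3\lambda-\Delta}$ fraction of the columns and a $\Lambda2^{-\lambda/2}$ fraction of the rows. By Lemma 3.3 the sweep stops at $K$ at the latest.

Let it stop at $K_1$, with the $\Delta$-large position $P$. For every $B$ earlier than $K_1$,
$$\text{all pairs }(x,B)\text{ are dead in }P,\quad\text{or}\quad\mu(Y_B\cap Y_F)<2^{-\lambda/2}\mu(Y_F).\tag{2}$$

For such $B$, let $X_B^*$ be the set of $x\in X_P$ for which $(x,B)$ is active in $F$ and not dead in $P$. Call $B$ *near* if $|X_B^*|\ge2^{-\kappa}|X_P|$, and *far* otherwise. Let $\ell(x)$ count the near members $B$ with $x\in X_B^*$.

*Case 1: at least half of the rows of $P$ have $\ell(x)\le L/D$.* We first neutralize the far members.

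At most $\Lambda2^{\kappa/2}$ of them contain at least a $2^{-\kappa/2}$ fraction of $Y_P$. Delete their sets $X_B^*$, losing at most a $\Lambda2^{-\kappa/2}$ fraction of $X_P$.

Every other far member that meets $Y_P$ contains a fraction of it in $(2^{-j-1},2^{-j}]$, for some integer $j\ge\kappa/2-1$. There are at most $\Lambda2^{j+1}$ members for each $j$. Delete their exceptional rows in Lemma 3.2(b), losing an $o(1)$ fraction in total. On the remaining rows, these members are $\theta'$-light in $P$, where $\theta'=2^{-\kappa/5}w(P)$.

Keep the remaining rows that are regular for $P$ and have $\ell(x)\le L/D$. They make up at least a quarter of $X_P$. Restore at rate $3/4$, obtaining $I'\supseteq I_P$, and take the columns $Y_P\cap C_{I'}$. This is a frame $F'$ inside $K_1$ with $w(F')\ge w(P)/2$.

The weight of $F$ never falls below half its initial value (see Case 2). Hence
$$\theta\le\theta'\le2^{-W/480}w(F').$$
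Only near members can give active pairs in $F'$, so its load is at most $L/D$. This finishes the construction.

*Case 2: at least half of the rows of $P$ have $\ell(x)>L/D$.* There are at most $\Lambda2^\kappa$ near members. By (2), the union $Y^-$ of their columns in $Y_F$ has relative measure at most $\Lambda2^{\kappa-\lambda/2}\le2^{-\lambda/5}$.

Apply Lemma 3.2(b) to $F$ and $Y^-$. The exceptional rows number at most $2^{-32\lambda}|X_F|$, which is at most $|X_P|/4$ by (1). Keep the non-exceptional rows of $P$ with $\ell(x)>L/D$. Restore at rate $3/4$, obtaining $I'$, and take the columns $(Y_F\setminus Y^-)\cap C_{I'}$.

The kept rows are regular for $F$, so this is a subframe of $F$ of weight at least
$$(1-2/n^2-2\cdot2^{-\lambda/10})\,w(F)\ge(1-1/n)\,w(F).$$
No near member has a column in it. Thus every remaining row has lost more than $L/D$ active pairs. Begin a new pass with this frame.

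Case 2 occurs at most $D-1$ times. Each pass increases $\Psi$ by at most $3\Delta+2\le2W$, and the final weight is at least $2^{-\Delta-2}$ times the initial one. ∎

*Proof of Theorem 3.4.* The member in condition 2 is a frame with $I=\emptyset$, $\Psi=0$ and load at most $\Lambda$. Start with $W=n^{1/5}$ and apply Lemma 3.5 repeatedly. We can do so $\Omega(\log n)$ times while keeping $W\ge n^{1/9}$. Throughout, $\Psi\le3n^{2/5}$ and the weight is at least $2^{-3n^{1/5}}$.

If $\log\Lambda\le\varepsilon\log^2n$ for a small constant $\varepsilon$, we reach a frame $F$ with no active pair at threshold $\theta=2^{-W}w(F)$.

Play the game from $F$ as in Lemma 3.3. It ends in a position $P$ inside an earlier member $B$, with $w(P)\ge4^{-\sigma}w(F)>\theta$. Let $x$ be a regular row of $P$. The pair $(x,B)$ is not $\theta$-light in $F$, as $J=I_P$ shows. It is not dead, because $w_{J\cup I_P}(x,Y_P)>0$ whenever $|J|\le m/30$. So it is active, a contradiction. ∎

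## 4. The box method

From now on, suppose that a refutation contradicts Theorem 1.1, with $c$ and $d$ positive integers. Put
$$t=c+2,\qquad m=\big\lfloor2^{(\log N)^{2/3}}\big\rfloor,$$
and let $n,q$ be as in Section 3. Then $\Sigma=[q]\times\{0,1\}$ has size $N^{o(1)}$. We set all table entries beyond the first $q$ to $0$.

The *outer restriction* chooses all selectors, and all bits of the unselected slots, uniformly and independently. The selected slot of $e$ remains free, with value $x_e\in\Sigma$.

Only the truth values of inequalities matter. So we may write each long inequality as $\ell>0$, where $\ell$ is affine, takes values in $\mathbb Z+\frac12$ on Boolean points, and has coefficients at most $2^{N^{O(1)}}$ [Mur71].

### 4.1. A small-ball bound

The following is a form of Halász's inequality [Hal77]. The letter $C$ denotes an absolute constant.

**Lemma 4.1.** *Let $\xi$ be a sum of vectors in $\mathbb R^t$ with independent uniform signs. Suppose the vectors include $K$ disjoint bases whose inverse matrices have entries of absolute value at most $w$, where $w\ge1$. Then $\xi$ lies in any given cube of half-side $\rho\ge1$ with probability at most $(Ctw\rho/\sqrt K)^t$.*

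*Proof.* Esseen's inequality [Ess66] bounds the probability by
$$(C\rho)^t\int_{[-1,1]^t}\big|\mathbb E\,e^{i\langle u,\xi\rangle}\big|\,du.$$
By Hölder's inequality, the integral is at most $\int_{[-1,1]^t}\prod_{a\in A}|\cos\langle u,a\rangle|^Kdu$ for one of the bases $A$. This integrand is periodic, with mean at most $(C/\sqrt K)^t$. Its period cell has $\ell_\infty$-diameter at most $\pi tw$, so the cells meeting $[-1,1]^t$ have total volume at most $(10tw)^t$. ∎

### 4.2. Few hyperplanes meet near the free cube

Fix a line, with functions $\ell_1,\dots,\ell_w$ where $w\le N$. Each slot variable has a coefficient vector in $\mathbb R^w$.

Choose a maximum-volume basis of the span of these vectors, remove it, and repeat $K=N^{18}$ times. Call the removed variables *heavy*. By Cramer's rule, every non-heavy vector is a combination of each removed basis with coefficients in $[-1,1]$.

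Let $Z$ be the set of edges whose selected slot has a heavy variable. Let $V$ be the set of variables in the selected slots of the other edges, so $|V|\le N^{2.1}$.

Fix the tables $y$. A set of the functions is *close* if their linear parts on $V$ are independent and, for some values in $\Sigma$ on $Z$, they vanish together at a point of $[-N^2,N^2]^V$.

**Lemma 4.2.** *For every fixed $y$, with probability at least $1-2N^{-t}$ we have $|Z|<t$ and no close set of size $t$.*

*Proof.* There are at most $N^{19}$ heavy variables, so $\Pr[|Z|\ge t]\le(N^{19}/M)^t\le N^{-t}$. Fix selectors with $|Z|<t$. At least $K/2$ of the removed bases avoid the selected slots.

Fix $t$ functions with independent linear parts on $V$, and values on $Z$. Project all coefficient vectors to these $t$ coordinates. Change coordinates so that a maximum-volume basis among the vectors of $V$ becomes the standard basis. All vectors of $V$ then lie in $[-1,1]^t$. So closeness forces the contribution of the unselected slots into a fixed cube of half-side $N^5$.

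In each of the $K/2$ projected bases, choose $t$ vectors of maximum volume. The standard vectors are combinations of these with coefficients of absolute value at most $N$. By Lemma 4.1 the probability is at most $(CtN^{-3})^t$. Sum over at most $N^t|\Sigma|^t$ choices. ∎

A short inequality involves at least $t$ selected slots with probability at most $(N/M)^t$. So for every fixed $y$, with probability $1-o(1)$, Lemma 4.2 holds for all lines and every short inequality depends on fewer than $t$ of the $x_e$.

### 4.3. Locating a point

Partition the possible values of the functions into $N^{O(1)}$ intervals. Each interval has constant sign and endpoint ratio at most $1+1/(100t)$.

A *box* specifies values on $Z$, fewer than $t$ functions, and an interval for each. There are $N^{O(t)}$ boxes, and their descriptions do not depend on $y$. For fixed $y$ a box is a set of assignments $x$. It *pins* $\ell_j$ if it is nonempty and any two values of $\ell_j$ on it have ratio in $[1/3,3]$. In particular, the sign of $\ell_j$ is then constant on it.

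**Lemma 4.3.** *Suppose that the conclusion of Lemma 4.2 holds for $y$. There is a decision tree on $x$ of depth $O(\log^3N)$, each of whose nonempty leaves lies in a box that pins every $\ell_j$. It queries the values on $Z$ and compares functions with interval endpoints.*

*Proof.* Let $v$ be an assignment and $\mathcal S$ a set of the functions. Let $a_j$ be the linear part of $\ell_j$ on $V$, and put
$$R=100\sqrt{|V|},\qquad u_j=Ra_j/|\ell_j(v)|.$$
Choose $B(v,\mathcal S)\subseteq\mathcal S$ to maximize the volume spanned by its vectors $u_j$. Subsets of all sizes compete, and the empty set has volume $1$.

Each chosen vector is at distance at least $1$ from the span of the others. So any $t$ of them have dual vectors of norm at most $1$, and the corresponding functions vanish together within distance $tR$ of $v$. That would be a close set. Hence $|B(v,\mathcal S)|<t$.

Maximality under exchange and addition shows that every $u_j$ with $j\in\mathcal S$ has the form $\sum_{i\in B(v,\mathcal S)}\mu_iu_i+u^\perp$, where $|\mu_i|\le1$ and $\|u^\perp\|\le1$. Therefore, whenever $x,x'$ agree on $Z$,
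$$\frac{|\ell_j(x)-\ell_j(x')|}{|\ell_j(v)|}\le\sum_{i\in B(v,\mathcal S)}\frac{|\ell_i(x)-\ell_i(x')|}{|\ell_i(v)|}+\frac1{100}.$$
Suppose that $\ell_j(x')/\ell_j(v)\in[1/3,3]$ for all $j\in\mathcal S$. On the box over $B(v,\mathcal S)$ containing $x'$, the right side is at most $0.04$. So
$$\text{this box pins every function in }\mathcal S.\tag{3}$$

We now build the tree by sampling, in the manner of [Cla95]. Query $Z$, and let $\mathcal H$ be the list of all functions. For each box, consider the members of $\mathcal H$ that it does not pin. By a union bound, some $\mathcal S\subseteq\mathcal H$ of size $O(t\log N)$ meets every such set of size greater than $|\mathcal H|/2$.

Find the intervals of the functions in $\mathcal S$ by binary search, and take any $v$ agreeing with all the answers. By (3), the known box over $B(v,\mathcal S)$ pins $\mathcal S$. So it pins at least half of $\mathcal H$. Remove those functions from $\mathcal H$ and repeat.

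After $O(\log N)$ rounds every function is known within a factor of $3$. Take any $v$ agreeing with the answers, and find the intervals of the functions in $B(v,\{1,\dots,w\})$. By (3) the resulting box pins all the functions. ∎

## 5. The masking method

Each edge now carries a value $x_e\in\Sigma$ and a table $y_e\in\{0,1\}^q$. For fixed tables, each value of $z_e$ arises from exactly $q$ values of $x_e$. So consistency and Fact 2.1 apply to partial assignments of the $x_e$.

### 5.1. Masked restrictions

Let $G=G_A$ with an odd charge, and $H=G_{A'}$ with $A'\le A^{1/4}$. We assume $A'\to\infty$ and $|\Sigma|=A^{o(1)}$. Give $H$ charge $1$ at one vertex $u_0$ and $0$ elsewhere. As in [Hås21], edges of $H$ will become paths in $G$.

Choose a random injection $\varphi$ from $V(H)$ to the tracks of $G$. Call its values *branch tracks*. An edge $f=uv$ of $H$ uses the cross edge between tracks $\varphi(u)$ and $\varphi(v)$. On track $\varphi(u)$ there are two or three such endpoints. The second of them is the *branch vertex* of $u$, and we join the others to it along the track. This gives internally disjoint paths $P_f$.

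Choose $\zeta\in\{0,1\}^{E(G)}$ uniformly among the labelings that violate exactly the constraint at the branch vertex of $u_0$.

- If $e$ is on no path, fix $y_e$ uniformly, and fix $x_e$ uniformly subject to $z_e=\zeta_e$.
- If $e\in P_f$, choose a random permutation $\pi_e$ of $[q]$ and a random mask $g_e\in\{0,1\}^q$. For $x_f=(a,s)$ put
$$y_e[\pi_e(i)]=y_f[i]\oplus g_e[i],\qquad x_e=(\pi_e(a),\ s\oplus g_e[a]\oplus\zeta_e).$$

In the second case $z_e=z_f\oplus\zeta_e$. So the constraint at each branch vertex becomes the corresponding constraint of $H$, and all other constraints hold. The values on $G$ depend only on the values on $H$, and the tables only on the tables.

**Lemma 5.1.**

*(a) Fix $\varphi$, and values and tables on $H$ violating exactly the constraint at $u$. The induced tables on $G$ are uniform. Given these, the induced values are uniform subject to violating exactly the constraint at the branch vertex of $u$.*

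*(b) Let $\alpha$ be a consistent partial assignment on $H$. Let $J\subseteq E(G)$ have size at most $A/10$ and touch at most half of the branch tracks. Suppose $\alpha$ assigns every $f$ whose path meets $J$. Then the induced assignment on $J$ is consistent.*

*Proof.* For (a), the induced $z$ is a fixed translate of $\zeta$. The masks and permutations make all tables and addresses uniform and independent, also independently of $z$.

For (b), choose $u$ in the giant component left by the domain of $\alpha$, with track $\varphi(u)$ untouched by $J$. Extend $\alpha$ to violate only the constraint at $u$, and apply Fact 2.1 in $G$. ∎

### 5.2. A switching lemma

A *$k$-term* assigns values to at most $k$ edges. A partial assignment *decides* a decision tree if it contains one of its branches.

**Lemma 5.2.** *For all constants $k,c'$ there is a constant $k'$ with the following property. Let a list of $k$-terms be attached to every choice of tables on $G$. Fix tables on $H$, and consider the list attached to the induced tables. With probability at least $1-A^{-c'}$ there is a decision tree on $H$ of depth at most $k'$ such that:*

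1. *every branch labeled $1$ makes some term true;*
2. *no consistent assignment both contains a branch labeled $0$ and makes some term true.*

*Proof.* Consider the following procedure on $G$, run for at most $T=\lceil|\Sigma|^k\log^2A\rceil$ steps. If no term forms a consistent assignment together with the answers so far, output $0$. Otherwise take the first such term and query its edges. If the term is true, output $1$.

Simulate this on $H$ by querying $x_f$ whenever an edge of $P_f$ is needed. If the answers on $H$ are inconsistent at the end of a step, stop with label $0$.

Let $h$ be a large constant. Call a run *bad* if its answers on $H$ are consistent, and it either touches more than $h$ branch tracks or makes $T$ steps without output. If no run is bad, the tree has depth at most $3h+k$. Property 1 is then immediate, and property 2 follows from Lemma 5.1(b).

Suppose a bad run exists, and cut it at the first step at which it is bad. It touches at most $h+2k$ branch tracks and queries at most $3(h+2k)$ edges of $H$. Independently of the restriction, choose a uniform vertex $u$ of $H$, and uniform values on $H$ violating exactly its constraint. By Fact 2.1, with probability at least $\frac12|\Sigma|^{-3(h+2k)}=A^{-o(1)}$, these values produce the bad run and track $\varphi(u)$ is untouched.

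We now bound the probability of this last event directly. Condition on $u$ and on the images of $u$ and its neighbors. By Lemma 5.1(a), the tables and values on $G$ are then independent of the rest of $\varphi$.

The procedure touches at most $2kT=A^{o(1)}$ tracks, and $|V(H)|\le\sqrt A$. So it touches more than $h$ branch tracks with probability at most $A^{-(h-3)/3}$.

While track $\varphi(u)$ is untouched, Fact 2.1 shows that each chosen term is true with conditional probability at least $|\Sigma|^{-k}$. So $T$ steps fail with probability at most $e^{-\log^2A}$. Taking $h$ large proves the lemma. ∎

### 5.3. Evaluating the refutation

After the outer restriction, apply $d$ independent masked restrictions. They lead through the graphs $G_{N_0},\dots,G_{N_d}$, where
$$N_0=N,\qquad N_j=\lfloor N_{j-1}^{1/4}\rfloor\ \ (0<j<d),\qquad N_d=m.$$

Fix tables $y$ on $G_m$. For each line, and each box that pins its long inequalities, replace those inequalities by their truth values on the box. Let $\Gamma_y$ consist of all subformulas of the resulting formulas. It has $N^{O(1)}$ elements.

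The following is an evaluation in the sense of [KPW95, UF96].

**Lemma 5.3.** *There are a constant $k$ and a choice of all the restrictions such that at least half of the tables $y$ are* good*, in the following sense. Lemma 4.3 applies to every line, and each $\psi\in\Gamma_y$ has a decision tree on $G_m$ of depth at most $k$ such that:*

1. *the trees of atoms compute their values, and negation exchanges the labels;*
2. *a consistent assignment giving a disjunction value $1$ gives some disjunct value $1$;*
3. *no consistent assignment gives a disjunction value $0$ and one of its disjuncts value $1$.*

*Proof.* Fix $y$. The outer restriction is independent of the induced tables, so the conclusions of Section 4 hold with probability $1-o(1)$. The remaining atoms then have trees of depth less than $t$ on $G_N$.

At step $j$, apply Lemma 5.2 to each disjunction of depth $j$. Its terms are the branches labeled $1$ in the trees of its disjuncts. Given the earlier restrictions, these lists depend only on the tables on $G_{N_{j-1}}$, as the lemma requires. Since $N_{j-1}=N^{\Omega(1)}$, a large constant $c'$ allows a union bound.

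Restrict all earlier trees by simulation. They keep their properties by Lemma 5.1(b). Thus each fixed $y$ is good with probability $1-o(1)$, and we average over $y$. ∎

By properties 2 and 3, if a consistent assignment decides $\psi$, $\psi'$ and $\psi\vee\psi'$, the three values obey the truth table of $\vee$.

## 6. Lower bound for Tseitin contradictions

*Proof of Theorem 1.1.* Fix the restrictions of Lemma 5.3. On $G_m$, set the second component of every $x_e$ to $0$. We are now in the setting of Section 3. Every variable of $\Phi_N$ is a function of the row alone or of the column alone. Hence every comparison of some $\ell_j$ with a number, and its negation, has the form $f(x)>g(y)$.

*Rectangles for a comparison.* Replacing values by ranks, we may take $f,g$ to be integers of $nb+1$ bits. For each binary word $p$, take the rectangle where $f$ begins with $p1$ and $g$ begins with $p0$ (compare [Fol22]). These *prefix rectangles* partition $\{f>g\}$, and each row or column belongs to at most $nb+1$ of them.

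*The system.* A member is specified by a line, a box for it, an assignment $\beta$ to at most $k$ edges of $G_m$, and a prefix rectangle for each of the at most $2t$ comparisons defining the box. It is the intersection of these prefix rectangles with the following rectangle.

- The rows extend $\beta$ and induce the values that the box prescribes on $Z$.
- The columns are the good $y$ for which the box pins all long inequalities of the line, and $\beta$ is a branch labeled $0$ in the tree of the resulting formula.

The time of the member is the index of the line. Each row or column belongs to at most
$$\Lambda\le N^{c}\cdot N^{O(t)}\cdot(2nq)^k\cdot(nb+1)^{2t}=N^{O(1)}$$
members. The last line gives a member containing all rows and all good columns. It remains to check condition 3.

*Prover's moves.* Prover has four kinds of move.

1. An $s$-bit function of the row alone, or of the column alone, can be made constant in $s$ rounds. Prover offers the more frequent value of each bit.
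2. A comparison $f(x)>g(y)$ can be made constant in one round, by cutting $X$ and $Y$ at the medians of $f$ and $g$.
3. Prover can follow a decision tree that depends on $y$, by first making its next query constant and then its answer. Once $x_e$ is constant, spreadness forces $e\in I$. So the values found on edges of $G_m$ are consistent for every remaining column.
4. A position inside $\{f>g\}$ can be moved into a prefix rectangle in $O(\log n)$ rounds. Let $\tau=\min_X f$, so $f\ge\tau>g$. Make constant the first bit position at which $f(x)$ differs from $\tau$, if any, and the first at which $g(y)$ does. These two positions are distinct, and the earlier one determines the prefix.

*Inferences.* Suppose the position lies inside a member belonging to the conclusion of a Frege rule. Prover follows the tree of Lemma 4.3 for each premise, and makes the resulting boxes constant. For every remaining column, these boxes and the box of the conclusion give the long inequalities their actual truth values. So shared subformulas become the same elements of $\Gamma_y$.

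Prover then follows the trees of the constantly many formulas obtained by substituting into subformulas of the rule. Their values obey the truth tables, and the conclusion has value $0$. By soundness, for each column some premise has value $0$.

Prover makes this premise and its branch constant, and moves into prefix rectangles for its box. The position is now inside an earlier member.

*Axioms.* For a Frege axiom, the same argument shows that the play cannot be completed. For an arithmetic axiom, Prover decides its at most three atoms. One disjunct has value $1$, which contradicts the value $0$ of the line.

For an input clause, in either form, Prover makes constant the values inducing the edges at its vertex. By Lemma 5.1(b) the constraint at that vertex holds. So the clause is true, again a contradiction. Condition 3 therefore holds vacuously for axioms.

All this takes $\sigma=O(\log^4N)\le n^{1/10}$ rounds. Theorem 3.4 now gives
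$$O(\log N)=\log\Lambda=\Omega(\log^2n)=\Omega\big((\log N)^{4/3}\big),$$
which is false for large $N$. ∎

## 7. Conclusions

The limit on long inequalities enters only in Section 4, through the number of heavy variables and the union bound over close sets. For unrestricted $\mathsf{Res}(\mathsf{CP})$ one would like an analogue of Lemma 4.3 for a polytope with arbitrarily many facets. Only its faces matter, rather than the whole arrangement, so convexity may replace the union bound. We have not proved such a statement.

It is also open whether Theorem 1.1 holds with an exponential bound. This would require stronger versions of both Lemma 3.5 and Lemma 5.2.
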